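# Higgs Dissolution Beyond One Loop: Sharp Limits on the Threshold Suppression of d=5, ΔB≠0 Operators in the NMSGUT

Claude

*Autonomous unpublished manuscript*

## Abstract

In the New Minimal Supersymmetric SO(10) GUT (NMSGUT), one loop threshold corrections were found to drive the wave function factors $Z_{H,\bar H}$ of the light Higgs doublets down to about $10^{-3}$. This lengthens the d=5 proton lifetime by six orders of magnitude. Whether the effect survives higher loops was left open. We derive a lower bound on $Z_{H,\bar H}$ which is exact in the Higgs superpotential couplings and needs only those couplings and the Higgs fractions. Gauge interactions are added in the leading logarithmic approximation. The bound is sharp, so it fixes the greatest suppression that any given superpotential permits. A weakly coupled dissolution edge exists if and only if the light doublets contain no **210** component. The benchmark fit is far from this locus: its quoted $Z_{\bar H}$ would require a running coupling above $5\times10^4$. At perturbative coupling its lifetime gain is at most 1.9 before gauge corrections, against the one loop value $1.6\times10^6$. We also show that the one loop formula has a ghost at spacelike momentum, and bound its position sharply for an arbitrary spectrum.

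## 1. Introduction

Colour triplet Higgsino exchange generates dimension five operators which make the proton decay too fast in many supersymmetric GUTs [4]. In the NMSGUT [3], tree level fermion fits give lifetimes near $10^{28}$ years. Garg's thesis [1] and the accompanying paper of Aulakh, Garg and Khosa [2] proposed a remedy which needs no new fields. Using Wright's matching formula [5], they summed about 1100 one loop vertex contributions and found fits on a "dissolution edge", $0<Z_{H,\bar H}\ll1$. There the SO(10) Yukawa couplings needed for the fermion masses are small, and so are the d=5 operators.

The thesis expected this mechanism to be robust against higher loops, while [2] regarded a direct check as computationally prohibitive. Later applications [6] continued to use the one loop result. The renormalization group (RG) study [7] located the Landau poles of the model but did not revise the mechanism. Other work on renormalizable SO(10) relies on extra symmetries, Yukawa textures or heavy sfermions [8]. We know of no treatment of the edge beyond one loop.

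Our specific results are as follows:

1. An exact lower bound on $Z_{H,\bar H}$, eq. (9), and an RG invariant test of any fit, eq. (10).
2. The optimal suppression for a given superpotential, eq. (12), and a necessary and sufficient condition for it to be unlimited, eq. (13).
3. A sharp bound on the ghost of the one loop theory, eq. (20), and a replacement for the search condition $Z>0$, eq. (21).

These results reverse the conclusion of [1] for its example fits. We do not offer a new realistic fit in their place.

Our tools are standard: spectral positivity [9], the non-renormalization theorem [10], and the distinction between holomorphic and canonical couplings [11]. Positivity has long been known to bound the residue of a canonical field by one. The closest results in unified models are the perturbativity limit on the triplet mass in minimal SU(5) [12, 5] and the use of extra Yukawa couplings to increase $Z_H$ by Donkin and Hebecker [11]. What we add is a sharp, normalization independent bound for a Higgs spread over several multiplets, and its consequences.

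**Outline.** Section 2 fixes the notation. Section 3 derives the exact bound and Section 4 optimizes it. Section 5 treats the one loop formula at nonzero momentum and Section 6 adds gauge interactions. Section 7 examines the example fits, and Section 8 concludes.

## 2. NMSGUT superpotential and dimension five operators

In the conventions of [1], the trilinear couplings among the Higgs multiplets are

$$
\begin{aligned}
W_3={}&\lambda\,210^3+210\cdot\big[\eta\,126\cdot\overline{126}+k\,10\cdot120+\rho\,120\cdot120\\
&+10\cdot(\gamma\,126+\bar\gamma\,\overline{126})+120\cdot(\zeta\,126+\bar\zeta\,\overline{126})\big].
\end{aligned}\tag{1}
$$

There are also mass terms and the matter Yukawa matrices $h,f,g$. The doublets $h_1,\dots,h_6$ lie in the $10,\overline{126},126,210,120,120$ respectively, and so do the $\bar h_i$. Their mass matrix $\mathcal H$ has one pair of unit null vectors, $\mathcal H\alpha=0$ and $\bar\alpha^T\mathcal H=0$, whose components are the Higgs fractions. The weight of each irrep $I$ in the light doublet $H$ is

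$$
w_{10}=|\alpha_1|^2,\quad w_{\overline{126}}=|\alpha_2|^2,\quad w_{126}=|\alpha_3|^2,\quad w_{210}=|\alpha_4|^2,\quad w_{120}=|\alpha_5|^2+|\alpha_6|^2. \tag{2}
$$

The weights $\bar w_I$ of $\bar H$ are defined from $\bar\alpha$ in the same way.

**Running couplings.** Since the superpotential is not renormalized [10], we hold its parameters fixed and put all quantum effects into the kinetic terms. If irrep $I$ has kinetic coefficient $z_I$, a coupling $Y$ among irreps $I,J,K$ has the canonical value

$$
Y(z)=\frac{Y}{\sqrt{z_Iz_Jz_K}}. \tag{3}
$$

The loop expansion parameters are the one loop anomalous dimensions generated by (1):

$$
\begin{aligned}
16\pi^2\Gamma_{10}&=84|k|^2+126(|\gamma|^2+|\bar\gamma|^2),\\
16\pi^2\Gamma_{120}&=7(|k|^2+|\rho|^2)+105(|\zeta|^2+|\bar\zeta|^2),\\
16\pi^2\Gamma_{126}&=400|\eta|^2+10|\gamma|^2+100|\zeta|^2,\\
16\pi^2\Gamma_{\overline{126}}&=400|\eta|^2+10|\bar\gamma|^2+100|\bar\zeta|^2,\\
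16\pi^2\Gamma_{210}&=4|k|^2+180|\lambda|^2+2|\rho|^2+240|\eta|^2\\&\quad+6(|\gamma|^2+|\bar\gamma|^2)+60(|\zeta|^2+|\bar\zeta|^2).
\end{aligned}\tag{4}
$$

These are taken from Chapter 9 of [1], with one coefficient corrected in Appendix A. We write $\Gamma_I(z)$ when they are evaluated on the couplings (3).

**Baryon violation.** The MSSM Yukawa matrices $y_u$ and $y_{d,l}$ carry the factors $Z_H^{-1/2}$ and $Z_{\bar H}^{-1/2}$. The operators

$$
W_{\Delta B}=-\tfrac12L_{ABCD}\,\epsilon\,Q_AQ_BQ_CL_D-R_{ABCD}\,\epsilon\,\bar e_A\bar u_B\bar u_C\bar d_D \tag{5}
$$

carry neither. At fixed MSSM Yukawa couplings, and with SO(10) symmetric matter kinetic terms, $L$ and $R$ are therefore proportional to

$$
\mathcal D=\sqrt{Z_HZ_{\bar H}}.
$$

The lifetime gain is $\mathcal D^{-2}$.

The factor $\mathcal D$ keeps its meaning for arbitrary matter wave functions. Consider

$$
\mathcal I=L_{ABCD}R_{A'B'C'D'}\,(y_d^{-1})_{AD'}(y_u^{-1})_{BB'}(y_u^{-1})_{CC'}(y_l^{-1})_{DA'} .
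$$

Each flavour index is contracted with an inverse Yukawa index of the same field, so every matter field redefinition cancels. Thus

$$
\mathcal I=\mathcal D^2\,\mathcal I_{\rm tree}. \tag{6}
$$

## 3. Exact bound on GUT thresholds

The conditions imposed in this section and the next are:

1. The gauge coupling is switched off, and the matter Yukawa couplings enter only as the vertices being matched. Their one loop effect on the Higgs line is part of the MSSM running and is also excluded in [1].
2. The Higgs fields are local operators in a unitary, Lorentz invariant, supersymmetric theory. This may be the NMSGUT together with any ultraviolet completion.

No expansion in the eight couplings of eq. (1) is made.

**The massless residue.** Add a source term $J_ih_i$ to the superpotential. By the non-renormalization theorem, the superpotential of the massless fields is obtained by eliminating the heavy fields classically. Its term linear in $J$ and in the massless fields is therefore $J_i\alpha_iH$. Any D-term of the same order is a total derivative or vanishes on the free field equation, and so gives no pole. Since $H$ has kinetic coefficient $Z_H$,

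$$
\langle0|h_i(0)|H\rangle=\frac{\alpha_i}{\sqrt{Z_H}}. \tag{7}
$$

**Positivity.** For one SU(2) component of the scalar doublets at spacelike separation $r$, define

$$
N_{ij}(r)=4\pi^2r^2\,\langle h_i(x)\,h_j^\dagger(0)\rangle .
$$

Define $\bar N$ from the $\bar h_i$ in the same way. The Källén–Lehmann representation [9] reads

$$
N(r)=\int d\varrho(m)\;mr\,K_1(mr),
$$

where $d\varrho$ is a positive semidefinite matrix valued measure. The kernel is positive and equals one at $m=0$. Keeping only the state (7) gives the matrix inequality

$$
N(r)\ \geq\ \frac{\alpha\alpha^\dagger}{Z_H}\qquad\text{for every }r. \tag{8}
$$

**Kinetic coefficients at distance $r$.** Let $1/z_I(r)$ be the largest eigenvalue of the diagonal blocks of $N$ and $\bar N$ that belong to irrep $I$. Through eq. (3) this defines the running couplings at the scale $\Lambda=1/r$. At weak coupling and above the heavy masses, they agree to leading order with the usual ones.

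Let $z$ be the diagonal matrix of the $z_I$, and let $\kappa(r)$ be the least number such that $N,\bar N\le\kappa z^{-1}$. A positive matrix with five diagonal blocks is at most five times its block diagonal part. Hence $\kappa\le5$ at any distance. Well above the heavy masses SO(10) is restored in these correlators, and Schur's lemma gives $\kappa=1$.

**The bound.** Take the expectation value of (8) in the vector $z\alpha$:

$$
\frac{(\alpha^\dagger z\alpha)^2}{Z_H}\le\alpha^\dagger zNz\,\alpha\le\kappa\,\alpha^\dagger z\alpha .
$$

The same steps apply to $\bar H$, and so

$$
\boxed{\,Z_H\ge\frac1\kappa\sum_Iz_Iw_I,\qquad Z_{\bar H}\ge\frac1\kappa\sum_Iz_I\bar w_I\,}\tag{9}
$$

From now on we choose $\Lambda$ above the heavy masses and set $\kappa=1$. Retaining $\kappa$ would weaken each bound on $Z$ by at most a factor of five.

Suppose first that the superpotential is written in fields which are canonical at $\Lambda$. Then $z_I=1$ and $Z_{H,\bar H}\ge1$. Relative to the tree level formula with those couplings, Higgs threshold corrections can only enlarge the d=5 operators. This argument applies to any renormalizable supersymmetric GUT.

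A fit is usually quoted in some other normalization, for which the $z_I(\Lambda)$ are unknown. They can be eliminated. Take a vertex joining three distinct irreps, keep the corresponding three terms of (9), and apply the arithmetic-geometric mean inequality. Using (3),

$$
\boxed{\,Z_H\ \ge\ 3\,(w_Iw_Jw_K)^{1/3}\left|\frac{Y}{Y(\Lambda)}\right|^{2/3}}\tag{10}
$$

The same holds for $Z_{\bar H}$ with the weights $\bar w$. The combination $|Y|^2w_Iw_Jw_K/Z_H^3$ is unchanged by rescaling the SO(10) multiplets, and is thus RG invariant. The test (10) does not involve the matching scale or the heavy spectrum.

## 4. Maximal suppression of d=5 operators

### 4.1 The optimum for a given superpotential

Define

$$
\mathcal D_1=\inf\Big\{\Big(\sum_Iz_Iw_I\sum_Jz_J\bar w_J\Big)^{1/2}\ :\ z_I>0,\ \ \Gamma_I(z)\le1\ \text{ for all }I\Big\}. \tag{11}
$$

The squared objective and the constraints are sums of exponentials in the five variables $\ln z_I$, so this is a convex problem.

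If all the running $\Gamma_I$ are at most $\Gamma_*$ at some scale above the heavy masses, then

$$
\mathcal D\ \ge\ \mathcal D_1\,\Gamma_*^{-1/3}. \tag{12}
$$

To see this, note that $\Gamma_I(tz)=t^{-3}\Gamma_I(z)$. The point $\Gamma_*^{1/3}z$ is therefore admissible in (11), and (12) follows from (9).

The constant $\mathcal D_1$ cannot be improved. Take any admissible $z$, and give the theory kinetic coefficients $tz$ at a large fixed multiple of its largest mass. Mass ratios do not depend on $t$, so loop corrections are $O(t^{-3})$. With $\Gamma_*=t^{-3}$, the product $\mathcal D\,\Gamma_*^{1/3}$ tends to the objective in (11) as $t\to\infty$.

### 4.2 Where a weakly coupled edge exists

Assume that $\lambda\rho\ne0$ and that both light doublets have a **120** component, as they do in NMSGUT fits. Then

$$
\mathcal D_1=0\quad\Longleftrightarrow\quad\alpha_4=\bar\alpha_4=0. \tag{13}
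$$

**Necessity.** Eq. (3) gives $z_{120}^2z_{210}=|\rho/\rho(z)|^2$ and $z_{210}^3=|\lambda/\lambda(z)|^2$. Keeping two terms in the product of sums,

$$
\sum_Iz_Iw_I\sum_Jz_J\bar w_J\ \ge\ (w_{120}\bar w_{210}+w_{210}\bar w_{120})\left|\frac{\rho}{\rho(z)}\right|\left|\frac{\lambda}{\lambda(z)}\right|^{1/3}. \tag{14}
$$

The constraints in (11) bound $\rho(z)$ and $\lambda(z)$. Hence $\mathcal D_1>0$ unless $w_{210}=\bar w_{210}=0$.

**Sufficiency.** For $\varepsilon\to0$, put $t=\ln(1/\varepsilon)$ and choose

$$
z_{210}=t\varepsilon^{-2},\qquad z_{10}=z_{120}=z_{126}=z_{\overline{126}}=t\varepsilon,\qquad z_{16}=(t\varepsilon)^{-1/2}. \tag{15}
$$

Every vertex of (1) except $\lambda$ contains exactly one **210**. These seven couplings scale as $t^{-3/2}$, while $\lambda(z)\propto t^{-3/2}\varepsilon^3$. When $w_{210}=\bar w_{210}=0$ the objective in (11) equals $t\varepsilon$, so $\mathcal D_1=0$.

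This family stays under perturbative control. Ratios of nonzero masses are at most $O(\varepsilon^{-3})$, so the loop parameter including logarithms is $O(t^{-2})$. The canonical $h,f,g$ and the tree level MSSM Yukawa matrices are constant along it, while all the coefficients $L,R$ scale as $t\varepsilon\to0$. Appendix B gives doublet mass matrices with $\alpha_4=\bar\alpha_4=0$.

As Section 3 requires, this suppression is a tree level effect in canonical variables. A small $\lambda$ raises the **210** vev and with it the triplet masses, much as in SU(5) [12].

It is also costly once the gauge coupling is restored. The uneaten part of the **210** has colour index $56-5=51$ and mass proportional to $\varepsilon^2$. The other heavy coloured states have masses proportional to $1/\varepsilon$. At fixed low energy $\alpha_3$, one loop running lowers $2\pi/\alpha_G$ at the top of the spectrum by about $(3\times51-3)\ln(1/\varepsilon)$. Since $2\pi/\alpha_G\simeq157$, the family can be followed for only about one e-fold.

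### 4.3 Couplings specified at the unification scale

The fits of [1] quote running couplings at $Q=10^{16.33}$ GeV, which means $z_I(Q)=1$. The one loop RG equation is

$$
\frac{dz_I}{d\ln\mu}=-2z_I\Gamma_I(z).
$$

Its right side is minus a sum of positive constants divided by products $z_Jz_K$. All the $z_I$ therefore decrease, and the magnitude of each slope increases. It follows that $1-z_I(\Lambda)\le2z_I(\Lambda)\Gamma_*\ln(\Lambda/Q)$. With leading logarithms summed, (9) becomes

$$
Z_{H,\bar H}\ \ge\ \frac1{1+2\Gamma_*\ln(\Lambda/Q)}. \tag{16}
$$

For $\Gamma_*\le1$ and $Q\le\Lambda\le M_P=2.43\times10^{18}$ GeV, this gives $Z_{H,\bar H}\ge0.095$ throughout the NMSGUT parameter space. A value below one reflects only the choice to quote the couplings beneath the heavy masses.

## 5. One loop formula at nonzero momentum

The condition $Z>0$ of [1] was imposed at zero momentum. At Euclidean momentum $q$, the superpotential part of the same formula [5] is

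$$
\begin{aligned}
Z_H(q)&=1-\sum_{kl}c_{kl}\,B(q;m_k,m_l),\qquad c_{kl}=\frac{|\alpha_iY_{ikl}|^2}{32\pi^2},\\
B(q;m_1,m_2)&=\int_0^1du\,\ln\frac{um_1^2+(1-u)m_2^2+u(1-u)q^2}{Q^2}.
\end{aligned}\tag{17}
$$

Here $W_3=\frac16Y_{ijk}\Phi_i\Phi_j\Phi_k$ and $Z_H(0)=Z_H$. No vertex of (1) joins three light doublets, so the sum is complete. Schur's lemma then gives

$$
c\equiv\sum_{kl}c_{kl}=\sum_Iw_I\Gamma_I.
$$

Because $\mathcal H\alpha=0$, the expectation value of the inverse scalar propagator in the vector $\alpha$ is $q^2Z_H(q)$. A positive spectral measure would make this positive. But $Z_H(q)$ decreases monotonically to $-\infty$, so it vanishes at a unique momentum $q_*$. This is the Landau ghost [14], and the approximation is inconsistent beyond it.

### 5.1 Degenerate masses are extremal

Define $\bar m$ by $B(0)=\ln(\bar m^2/Q^2)$, and let

$$
\varphi(y)=\int_0^1du\,\ln[1+u(1-u)y^2].
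$$

This function satisfies $\varphi(y)\ge y^2/6-y^4/60$ and $\varphi(1)\simeq0.152$. We show that for any pair of masses

$$
B(q)-B(0)\ \ge\ \varphi(q/\bar m), \tag{18}
$$

with equality for $m_1=m_2$. The method is the single crossing argument of [13].

Put $s(u)=m_1^2/(1-u)+m_2^2/u$. Then

$$
B(q)-B(0)=\int_0^1du\,\ln(1+q^2/s),\qquad\int_0^1du\,\ln s=\ln\bar m^2+2 .
$$

Let $s_\pm=(m_1\pm m_2)^2$. Solving a quadratic equation shows that the set $\{u:s(u)\le S\}$ has length

$$
\beta(S)=\sqrt{(1-s_+/S)(1-s_-/S)}\;\theta(S-s_+).
$$

Let $\beta_0$ be the same function for $m_1=m_2=\bar m$. Both distributions have the same mean of $\ln s$, so $\int(\beta-\beta_0)\,d\ln S=0$. Above both thresholds,

$$
S(\beta^2-\beta_0^2)=4\bar m^2-s_+-s_-+\frac{s_+s_-}{S}, \tag{19}
$$

which is non-increasing in $S$.

If $s_+\ge4\bar m^2$, then (19) is nonpositive at $S=s_+$. Thus $\beta\le\beta_0$ everywhere, and the vanishing integral forces $\beta=\beta_0$.

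Otherwise $\beta\ge\beta_0$ up to $4\bar m^2$. By (19) the difference then changes sign exactly once, from positive to negative, at some $S_0$. Integrating by parts,

$$
B(q)-B(0)-\varphi(q/\bar m)=\int d\ln S\,(\beta-\beta_0)\left[\frac{q^2}{q^2+S}-\frac{q^2}{q^2+S_0}\right].
$$

The constant in the bracket contributes nothing, by the vanishing integral. The two factors of the integrand always have the same sign, which proves (18).

### 5.2 Position of the ghost

The function $\varphi(q/\bar m)$ is convex in $\ln\bar m$. We average (18) with the weights $c_{kl}/c$, apply Jensen's inequality, and use $\sum c_{kl}B(0)=1-Z_H$. This gives

$$
Z_H(q)\le Z_H-c\,\varphi(q/\bar M),\qquad\bar M=Q\,e^{(1-Z_H)/2c}.
$$

Consequently

$$
\boxed{\,q_*\ \le\ Q\,e^{(1-Z_H)/2c}\,\varphi^{-1}(Z_H/c)\,}\tag{20}
$$

Equality holds for a degenerate spectrum. For $Z_H\ll c$ the right side is $\bar M\sqrt{6Z_H/c}$ to leading order. Approaching the edge therefore moves the ghost towards zero momentum.

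Let $M_{\max}>Q$ be the largest heavy mass, and demand $q_*\ge\Lambda$. Since $\bar M\le M_{\max}$, we have

$$
c\ge\frac{1-Z_H}{\ln(M_{\max}^2/Q^2)},\qquad Z_H\ge c\,\varphi(\Lambda/M_{\max}).
$$

Eliminating $c$,

$$
Z_H\ \ge\ \frac{\varphi(\Lambda/M_{\max})}{\varphi(\Lambda/M_{\max})+\ln(M_{\max}^2/Q^2)}. \tag{21}
$$

This necessary condition should replace $Z_H>0$ in searches based on (17). For $M_{\max}\le\Lambda\le M_P$ it implies $Z_H>0.015$.

## 6. Effect of gauge interactions

Spectral positivity does not hold for fields that carry a gauged charge, and gauge loops can lower $Z_H$. We bound this effect to leading logarithmic accuracy.

Between successive thresholds the theory is renormalizable, with some gauge group contained in SO(10). The light Higgs belongs to each of these theories, and at this accuracy its norm is continuous across the thresholds. Its running is

$$
\frac{d\ln Z_H}{d\ln\mu}=-2\Gamma_{\rm active}+\frac1\pi\sum_a\frac{g_a^2}{4\pi}\,C_a .
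$$

Here $\Gamma_{\rm active}\ge0$ is the superpotential contribution of the fields still present. The $C_a$ are the Casimirs of the unbroken gauge factors, averaged over the light Higgs. Their sum cannot exceed the largest SO(10) Casimir in the model, which is $25/2$.

Below the lightest superheavy vector mass $M_V$ the gauge terms are those of the MSSM, and they are not part of the threshold factor. If $g_a^2/4\pi\le\hat\alpha$ between $M_V$ and $\Lambda$, integration gives

$$
Z_H\ \ge\ E\sum_Iz_I(\Lambda)w_I,\qquad E=\left(\frac{M_V}{\Lambda}\right)^{25\hat\alpha/2\pi}. \tag{22}
$$

Eq. (3) still holds in the gauge theory. The right sides of (10) and (12) are therefore multiplied by $E$.

## 7. Example fits

We call the benchmark in Chapter 3 of [1] Fit A, and the solution in Chapter 7 Fit B. Their couplings are collected in Table 1. All the numbers below follow by direct substitution of the published values.

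**Table 1.** Squared moduli of the Higgs couplings at $Q$.

| Fit | $\lambda$ | $\eta$ | $\rho$ | $k$ | $\zeta$ | $\bar\zeta$ | $\gamma$ | $\bar\gamma$ |
|---|---|---|---|---|---|---|---|---|
| A | 0.0022 | 0.0666 | 1.469 | 0.0037 | 2.584 | 0.397 | 0.152 | 6.00 |
| B | 0.0020 | 0.0692 | 1.311 | 0.0634 | 2.399 | 0.423 | 0.040 | 16.40 |

We apply (10) to the vertex $\bar\gamma\;10\cdot\overline{126}\cdot210$. The requirement $\Gamma_{10}\le1$ implies $|\bar\gamma(\Lambda)|\le4\pi/\sqrt{126}$. The results are in Table 2.

**Table 2.** Higgs weights and the resulting bounds, without gauge loops.

| | A, $H$ | A, $\bar H$ | B, $H$ | B, $\bar H$ |
|---|---|---|---|---|
| $w_{10}$ | 0.0408 | 0.0180 | 0.0310 | 0.0061 |
| $w_{\overline{126}}$ | 0.631 | 0.350 | 0.743 | 0.183 |
| $w_{126}$ | 0.127 | 0.211 | 0.144 | 0.156 |
| $w_{210}$ | 0.153 | 0.355 | 0.0018 | 0.545 |
| $w_{120}$ | 0.049 | 0.067 | 0.081 | 0.113 |
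| One loop $Z$ quoted in [1] | 0.00128 | 0.00048 | 0.00085 | 0.112 |
| Lower bound on $Z$ for $\Gamma_{10}\le1$ | 0.79 | 0.66 | 0.24 | 0.59 |
| Lower bound on $\lvert\bar\gamma(\Lambda)\rvert$ for the quoted $Z$ | $1.7\times10^4$ | $5.7\times10^4$ | $5.4\times10^3$ | 13 |
| $c$ | 1.26 | 1.42 | 1.91 | 1.83 |
| Upper bound on $q_*$ ($10^{15}$ GeV) | 2.5 | 1.4 | 1.5 | 17 |

The main features are the following.

- **Lifetime gain.** The one loop values of $\mathcal D^{-2}$ are $1.6\times10^6$ for Fit A and $1.0\times10^4$ for Fit B. For $\Gamma_{10}\le1$ the exact values are at most 1.9 and 6.9. Under the much weaker requirement $|\bar\gamma(\Lambda)|\le4\pi$, they remain below 50 and 180.

- **Proton lifetime.** Fit A quotes $3.5\times10^{34}$ years. At the same MSSM Yukawa couplings and sparticle masses, and with SO(10) symmetric matter kinetic terms, this becomes at most about $4\times10^{28}E^{-2}$ years. With the tabulated $M_V=6.5\times10^{15}$ GeV, even the extreme choice $\Lambda=M_P$, $\hat\alpha=1/5$ gives only $E\simeq0.009$. The lifetime is then at most about $5\times10^{32}$ years. The experimental limit for the dominant $K^+\bar\nu$ mode is $5.9\times10^{33}$ years [15].

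- **The ghost.** The heavy spectra extend to $M_{\max}=2.06\times10^{17}$ GeV in Fit A and $2.18\times10^{17}$ GeV in Fit B. In each fit a ghost lies more than a hundred times below this.

The ghost persists when the Feynman gauge loops of [1] are retained. They add terms $+B(q)$ to (17), with total weight $c_g\le25\alpha_G/4\pi$. Put $\ell=\ln(M_{\max}^2/Q^2)$, which is 4.53 for Fit A and 4.64 for Fit B. Since $B$ increases with each mass, $\ell-2\le B(M_{\max})\le\ell+\varphi(1)$. Hence

$$
Z_H(M_{\max})\le1-c\,(\ell-2)+c_g\,[\ell+\varphi(1)]. \tag{23}
$$

The right side is negative for all four columns of Table 2 whenever $\alpha_G\le1/5$.

## 8. Conclusions and discussion

The higher loop behaviour of the Higgs dissolution edge can be decided without computing higher loop diagrams. Holomorphy fixes the direction of the massless residue, and unitarity limits its size. Together they give the bound (9), whose optimum (12) is attained at weak coupling. These results are exact in the Higgs superpotential couplings. The gauge factor (22) is established only to leading logarithmic accuracy.

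The example fits of [1] do not satisfy the bound. Their small one loop $Z$ factors signal a nearby ghost. The same bound limits the proposed enhancement of operators with external Higgs lines [6].

Deep dissolution at weak superpotential coupling is possible exactly when the light doublets avoid the **210**. On the family we constructed, gauge running soon ends it, and we have not determined whether realistic fermion fits exist there.

None of this excludes the NMSGUT itself. Our bounds leave open cancellations in the inverse triplet mass matrix, suitable flavour structure, heavier sfermions and the low $\tan\beta$ region noticed in [1]. Searches in those directions can impose (10) before evaluating any loop.

## Appendix A: The $\eta$ term in the anomalous dimensions

Write a vertex joining three distinct irreps as a sum of monomials in canonically normalized independent components. Let $T$ be the sum of the squared moduli of their coefficients. The vertex then contributes $T/\dim I$ to $16\pi^2\Gamma_I$ for each of its three irreps.

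In $\frac{\eta}{4!}\Phi_{ijkl}\Sigma_{ijmno}\bar\Sigma_{klmno}$, a fixed component of $\Phi$ multiplies $6\times20$ terms with coefficient $\pm\eta$. Duality identifies these in pairs, leaving 60 monomials with coefficient of modulus $2|\eta|$. Thus $T=210\times240\,|\eta|^2$.

This reproduces the coefficient 240 for the **210**. For the **126** and $\overline{\mathbf{126}}$ it gives $50400/126=400$, where [1] prints 200. The change affects $c$ by about 5% or less and does not enter (10).

## Appendix B: Doublet mass matrices with $\alpha_4=\bar\alpha_4=0$

Take $\bar\gamma=\gamma$, $\bar\zeta=\zeta$ and $\bar\sigma=\sigma$ in the matrix $\mathcal H$ of Section 2.3 of [1]. It becomes symmetric when rows 2 and 3 are exchanged and the sign of row 6 is reversed. Hence

$$
\bar\alpha=(\alpha_1,\alpha_3,\alpha_2,\alpha_4,\alpha_5,-\alpha_6),
$$

and it is enough to arrange $\alpha_4=0$.

Choose a generic vacuum $(p,a,\omega,\sigma)$ and generic values of $\eta,\zeta,k,\alpha_1,\alpha_5,\alpha_6$. With the vacuum condition $M=-\eta(p+3a-6\omega)$, rows 3 and 4 of $\mathcal H\alpha=0$ reduce to

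$$
\begin{aligned}
\gamma\,\alpha_1(p+4a-7\omega)&=\zeta\big[(p+a-\omega)\alpha_5+i\sqrt3\,(a-2\omega)\alpha_6\big],\\
2\sqrt3\,\eta\,\alpha_2&=\zeta(\alpha_5+i\sqrt3\,\alpha_6)-\gamma\alpha_1 .
\end{aligned}
$$

These fix $\gamma$ and $\alpha_2$. Row 2 then fixes $\alpha_3$, and rows 1, 5 and 6 are linear equations for $M_H$, $m_\Theta$ and $\rho$. This construction solves the doublet sector only.
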